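\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}
\title[The Schwarz lemma and zeros of constant terms]
{The Schwarz lemma and the zeros of the constant term of certain Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda_K$ be the completed zeta function of a number field $K$, and let
$\varphi_K(a,s)=a^s\Lambda_K(s)+a^{2-s}\Lambda_K(s-1)$ with $a\ge1$. For $K$
imaginary quadratic of class number one, M\"uller used spectral theory to prove
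that the non-real zeros of $\varphi_K(a,s)$ are simple and have real part $1$,
and to determine the real zeros. We obtain all of these assertions from the
Hadamard product and a single application of the Schwarz lemma. The proof needs
neither automorphic forms nor numerical information on zeros, and it holds for
every number field.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Put $\Lambda(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The completed Eisenstein series
of $\PSL(2,\Z)$ has the constant term
\[\varphi_0(y,s)=\Lambda(2s)y^s+\Lambda(2s-1)y^{1-s}.\]
For $y\ge1$ its non-real zeros were located by Hejhal
\cite[Proposition 5.3(f)]{He}, and Ki \cite{Ki} showed them to be simple. The
real zeros were determined by Lagarias and Suzuki \cite[Theorem 3]{LS}. The
outcome is as follows.

\begin{theo}\label{th0.1}
Let $y\ge1$. Every non-real zero of $\varphi_0(y,s)$ is simple and has real part
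$1/2$. If $y\le4\pi e^{-\gamma}$, where $\gamma$ is Euler's constant, no zero
lies off the line $\Re(s)=1/2$. For larger $y$ exactly two do. They are simple,
real and symmetric about $1/2$, and the larger one increases to $1$ as
$y\to\infty$.
\end{theo}

Now let $K$ be a number field of discriminant $d_K$, with $r_1$ real and $r_2$
complex places. Set
\[\Lambda_K(s)=|d_K|^{s/2}\left(\pi^{-s/2}\Gamma(s/2)\right)^{r_1}
\left((2\pi)^{-s}\Gamma(s)\right)^{r_2}\zeta_K(s),\qquad
\xi_K(s)=s(s-1)\Lambda_K(s),\]
and
\begin{equation}\label{0.1}
\varphi_K(a,s)=a^s\Lambda_K(s)+a^{2-s}\Lambda_K(s-1),\qquad
a_K^\ast=\exp\left(1+\frac{\xi_K'(0)}{\xi_K(0)}\right).
\end{equation}
When $K$ is imaginary quadratic of class number one, $\varphi_K$ is the constant
term of the completed Eisenstein series of $\PSL(2,\cO_K)$. For these nine
fields M\"uller \cite[Theorem 0.3]{Mu} established the analogue of Theorem
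\ref{th0.1}. Our object is to give a short proof of his theorem, in the
following more general form.

\begin{theo}\label{th0.2}
Let $K$ be any number field and let $a\ge1$. Every non-real zero of
$\varphi_K(a,s)$ is simple and has real part $1$. In addition:
\begin{enumerate}
\item[1)] If $a>a_K^\ast$, exactly two zeros lie off the line $\Re(s)=1$. They
are simple and have the form $\rho_a$, $2-\rho_a$ with $1<\rho_a<2$. The function
$a\mapsto\rho_a$ is strictly increasing and tends to $2$ as $a\to\infty$.
\item[2)] If $a\le a_K^\ast$, no zero lies off the line $\Re(s)=1$.
\item[3)] The point $s=1$ is a zero if and only if $a=a_K^\ast$, and it is then
a double zero.
\end{enumerate}
\end{theo}

The constant in (\ref{0.1}) is the one that occurs in M\"uller's proof
\cite[Section 3]{Mu}. In the introduction of \cite{Mu} it is misprinted, with
$\xi_K'(1)/\xi_K(1)$ in place of $\xi_K'(0)/\xi_K(0)$. We return to this in
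Section 3.

M\"uller relates the zeros to the eigenvalues of a cut-off Laplacian on a
hyperbolic 3-orbifold. This requires a fundamental domain, the meromorphic
continuation of the Eisenstein series, the spectral theory of the cut-off
operator and, for simplicity of the zeros, the Maass--Selberg relations. For
$K=\Q$ several other methods are known. The proof in \cite{LS} follows Hejhal in
using the Maass--Selberg relations, and treats the real zeros by a separate
estimate, which uses that the non-trivial zeros of $\zeta$ have height greater
than $14$. Ki's proof rests on the Hermite--Biehler theorem, and there is also a
proof by P\'olya's product method. As reported in \cite[Section 1]{LS}, both
involve numerical calculations. A note of Suzuki \cite{Su} bounds the number of
zeros to the right of the critical line for a family of functions that includes
$\varphi_0$. Vel\'asquez Casta\~n\'on \cite{Ve} has a general counting theorem
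for sums $h(s)\pm h(1-s)$, which also controls multiple zeros. It is proved
under growth conditions, by the argument principle and Littlewood's lemma.

In the proof given here no zeros are counted, and their location, their
simplicity and the uniqueness of the real pair have a common source. We write the
equation $\varphi_K(a,1+z)=0$ as $m(z)/z=1$, where $m$ is odd and maps the right
half-plane into itself. By the Schwarz lemma $m(z)/z$, as a function of $z^2$,
maps the upper half-plane into the lower one. Such a function takes real values
only on the real axis, and its derivative there is negative. The theorem is read
off from this. The spectral interpretation in \cite{Mu}, which has its own
interest, is neither used nor reproved.

The tools are classical. Lemma \ref{l1.1} is Brune's inequality from network
theory \cite{Br}. The substitution $m(z)=zg(z^2)$ in Lemma \ref{l1.2} is familiar
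from the same subject and from the theory of Stieltjes functions; see \cite{KK}.
Lemma \ref{l2.1} goes back to an argument of P\'olya \cite{Po} and is a case of
\cite[Theorem 4]{LS}; see also \cite[Lemma 2.1]{La} and \cite{We}. Passing from
such an inequality to a self-map of a half-plane is a standard step in
Hermite--Biehler theory \cite[Lecture 27]{Le}. What is added here is the
observation that the poles of $\Lambda_K$, which prevent a direct use of
P\'olya's argument, simply turn the problem into the fixed point equation of that
map. All three lemmas are proved below.

\section{Positive real functions}

Let $\Pi=\{z\in\C\colon\Re(z)>0\}$. Arguments of points of $\Pi$ are taken in
$(-\pi/2,\pi/2)$. We call a meromorphic function $m$ on $\C$ \emph{positive real}
if $m(\bar z)=\overline{m(z)}$ and $m$ restricts to a holomorphic map
$\Pi\to\Pi$.

\begin{lem}\label{l1.1}
If $m$ is positive real, then $|\arg m(z)|\le|\arg z|$ for all $z\in\Pi$.
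\end{lem}
\begin{proof}
The Schwarz lemma, in Pick's form for $\Pi$, states that
\[\left|\frac{m(z)-m(u)}{m(z)+\overline{m(u)}}\right|\le
\left|\frac{z-u}{z+\bar u}\right|,\qquad z,u\in\Pi.\]
For $u=\bar z$ this reads $|\Im m(z)|/|m(z)|\le|\Im z|/|z|$.
\end{proof}

\begin{lem}\label{l1.2}
Let $g$ be a non-constant meromorphic function on $\C$ such that
$m(z)=zg(z^2)$ is positive real. If $g(w_0)\in\R$, then $w_0\in\R$ and
$g'(w_0)<0$.
\end{lem}
\begin{proof}
Let $\Im(w)>0$ and write $w=z^2$ with $0<\arg z<\pi/2$. By Lemma \ref{l1.1},
\[-\pi<\arg m(z)-\arg z\le0,\]
so $g(w)=m(z)/z$ has imaginary part $\le0$. As $g$ is an open map, in fact
$\Im g(w)<0$. Since $g(\bar w)=\overline{g(w)}$, we conclude that $w_0$ is real.
Expand
\[g(w_0+re^{i\theta})=g(w_0)+c\,r^ke^{ik\theta}+O(r^{k+1}),\qquad
k\ge1,\quad c\in\R\setminus\{0\}.\]
Taking imaginary parts, dividing by $r^k$ and letting $r\to0$, we find
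$c\sin k\theta\le0$ for all $0<\theta<\pi$. This forces $k=1$ and $c<0$.
\end{proof}

\section{Number fields}

This section contains the proof of Theorem \ref{th0.2}. Write $\xi=\xi_K$. We
need only the following two classical facts, due to Hecke and Landau (see
\cite[Section 5.10]{IK}).
\begin{enumerate}
\item[(A)] $\xi$ is an entire function of order one, it is real on $\R$, and
$\xi(s)=\xi(1-s)$.
\item[(B)] Every zero $\omega$ of $\xi$ satisfies $0<\Re(\omega)<1$.
\end{enumerate}

\begin{lem}\label{l2.1}
The function $\xi$ has infinitely many zeros, and $|\xi(z)|<|\xi(-z)|$ for
$z\in\Pi$.
\end{lem}
\begin{proof}
By (A), $\xi(s)$ is an entire function of order $1/2$ in the variable $s(1-s)$.
By Hadamard's theorem it is therefore $\xi(0)$ times a product of infinitely many
factors
\[1-\frac{s(1-s)}{\omega(1-\omega)}=\Bigl(1-\frac s\omega\Bigr)
\Bigl(1-\frac s{1-\omega}\Bigr).\]
The zeros, counted with multiplicity, are permuted by complex conjugation. Hence
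for $z\in\Pi$
\[\frac{\xi(z)}{\xi(-z)}=\lim_{T\to\infty}\prod_{|\Im(\omega)|\le T}
\frac{\omega-z}{\bar\omega+z}.\]
Each factor has modulus less than $1$, because
$|\bar\omega+z|^2-|\omega-z|^2=4\Re(\omega)\Re(z)>0$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{th0.2}:}
Let $a\ge1$. Put
\[S(z)=a^z\xi(-z)-a^{-z}\xi(z),\qquad C(z)=a^z\xi(-z)+a^{-z}\xi(z),\]
and
\[m(z)=\frac{S(z)}{C(z)}=\frac{1-b_a(z)}{1+b_a(z)},\qquad\text{where}\quad
b_a(z)=a^{-2z}\frac{\xi(z)}{\xi(-z)}.\]
Lemma \ref{l2.1} and $a\ge1$ give $|b_a|<1$ on $\Pi$, so $m$ is positive real. It
is odd, so $m(z)=zg(z^2)$ with $g$ meromorphic on $\C$. At every zero $\omega$ of
$\xi$ we have $g(\omega^2)=1/\omega$. Thus $g$ is not constant, and Lemma
\ref{l1.2} applies to it. Moreover
\begin{equation}\label{2.1}
g(0)=\log a-\frac{\xi'(0)}{\xi(0)}=1+\log\frac a{a_K^\ast},\qquad g(1)=m(1)<1.
\end{equation}
The inequality holds because $b_a(1)=a^{-2}\xi(1)/\xi(2)$ is positive by (B).

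Inserting $\Lambda_K(1+z)=\xi(-z)/(z(1+z))$ and $\Lambda_K(z)=-\xi(z)/(z(1-z))$
in (\ref{0.1}), we obtain
\begin{equation}\label{2.2}
\frac{1-z^2}{a}\,\varphi_K(a,1+z)=\frac{S(z)}z-C(z)=C(z)\bigl(g(z^2)-1\bigr).
\end{equation}
By (B), $\xi(z)$ and $\xi(-z)$ never vanish together, and so neither do $S$ and
$C$. In particular $C(0)\ne0$. At a zero of $C$, therefore, the middle term of
(\ref{2.2}) is non-zero and $g(z^2)$ has a pole. At $z=\pm1$ the right hand side
is non-zero by (\ref{2.1}). Consequently \emph{$\varphi_K(a,1+z)$ and $g(z^2)-1$
have the same zeros, with the same multiplicities.}

Let $z$ be such a zero. By Lemma \ref{l1.2}, $z^2$ is real and $g'(z^2)\ne0$.
Hence $z$ is real or purely imaginary. It is a simple zero if $z\ne0$ and a
double zero if $z=0$, and by (\ref{2.1}) the latter case occurs exactly when
$a=a_K^\ast$. This proves the assertion on non-real zeros, and also 3).

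The zeros off the line $\Re(s)=1$ are thus the points $1\pm x$ with $x>0$ and
$g(x^2)=1$. On $[0,\infty)$ the function $g$ is finite and real, hence strictly
decreasing by Lemma \ref{l1.2}. So by (\ref{2.1}) there is no such $x$ if
$a\le a_K^\ast$. If $a>a_K^\ast$ there is exactly one, say $x_a$, and $x_a<1$.
Put $\rho_a=1+x_a$.

Finally we let $a$ vary. For $0<x<1$ we have
\[x<x_a\iff m(x)>x\iff b_a(x)<\frac{1-x}{1+x}.\]
If $a'>a$, then $b_{a'}(x_a)<b_a(x_a)$, since $b_a(x_a)=(1-x_a)/(1+x_a)$ is
positive. Hence $x_a<x_{a'}$. For fixed $x\in(0,1)$ we have $b_a(x)\to0$ as
$a\to\infty$, so $x_a>x$ for large $a$. Hence $\rho_a\to2$, and 1) and 2) are
proved.
\hfill$\Box$

Fact (B) includes the non-vanishing of $\zeta_K$ on $\Re(s)=1$. This is also an
input in \cite{Mu}, and the theorem would be false without it. Indeed,
$\varphi_K(a,1+it)=2a\Re\bigl(a^{it}\Lambda_K(1+it)\bigr)$ for real $t\ne0$. A
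zero $1+it$ of $\Lambda_K$ would therefore be a multiple zero of $\varphi_K(a,s)$
for every $a$ that makes $a^{it}\Lambda_K'(1+it)$ real.

\section{The rational field and imaginary quadratic fields}

In this section we evaluate $a_K^\ast$ in the two classical cases, and recover
Theorem \ref{th0.1}. We use the values $\Gamma'(1)=-\gamma$ and
$\zeta'(0)/\zeta(0)=\log2\pi$.

\noindent
{\bf Proof of Theorem \ref{th0.1}:}
We have $\varphi_0(y,s)=\varphi_\Q(\sqrt y,2s)$. Logarithmic differentiation of
$\xi_\Q(s)=2(s-1)\pi^{-s/2}\Gamma(1+s/2)\zeta(s)$ at $s=0$ gives
\[\log a_\Q^\ast=-\tfrac12\log\pi-\tfrac12\gamma+\log2\pi,\]
that is, $(a_\Q^\ast)^2=4\pi e^{-\gamma}$. Now apply Theorem \ref{th0.2}.
\hfill$\Box$

Next let $K$ be imaginary quadratic, with class number $h$, with $e_K$ roots of
unity, and with quadratic character $\chi$ of conductor $q=|d_K|$. Then
\[\xi_K(s)=(s-1)\Bigl(\frac{\sqrt q}{2\pi}\Bigr)^s\Gamma(1+s)\zeta(s)L(s,\chi).\]
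The class number formula $L(0,\chi)=2h/e_K$ and Lerch's formula
\[L'(0,\chi)=-L(0,\chi)\log q+\sum_{n=1}^{q-1}\chi(n)\log\Gamma(n/q)\]
yield
\begin{equation}\label{3.1}
a_K^\ast=\frac{e^{-\gamma}}{\sqrt q}\prod_{n=1}^{q-1}
\Gamma\Bigl(\frac nq\Bigr)^{\chi(n)e_K/(2h)}.
\end{equation}
With the reflection formula for $\Gamma$, the cases $q=4$ and $q=8$ become
\[a^\ast_{\Q(i)}=\frac{e^{-\gamma}\,\Gamma(1/4)^4}{4\pi^2}\approx2.4574,\qquad
a^\ast_{\Q(\sqrt{-2})}=\frac{e^{-\gamma}\,\Gamma(1/8)^2\,\Gamma(3/8)^2}{8\pi^2}
\approx2.2679.\]
By the functional equation, the expression $\exp(1+\xi_K'(1)/\xi_K(1))$ printed
in the introduction of \cite{Mu} equals $e^2/a_K^\ast$. The numbers $3.0068$ and
$3.2581$ given there are the values of this expression, and they should be
replaced by the two values above. For instance, $\varphi_{\Q(i)}(3,s)$ does have
two zeros off the line $\Re(s)=1$.

\end{document}
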